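\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE The Large $D$ Limit Beyond Planar Diagrams}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
We determine when the large $D$ expansion of an $\mathrm O(D)$ invariant model of Hermitian matrices, traceless or not, extends from the planar diagrams to all orders in $1/N^2$. For arbitrary single-trace interactions and any scaling that has a planar limit, the expansion exists at all genera if and only if it exists at genus one. This is in turn equivalent to a finite list of inequalities between planar exponents. When they hold, the highest power of $D$ grows at most linearly with the genus.

\section{Introduction}

Sums over planar diagrams govern the large $N$ limit of gauge theories and of the matrix quantum mechanics used to model black holes, and they can rarely be performed. A second expansion parameter is available when the model contains $D$ matrices $X_\mu$ forming a vector of $\mathrm O(D)$. Building on work on tensor models \cite{CT}, Ferrari \cite{F} enhanced the coupling of each interaction $B$ by a factor $D^{g(B)}$, where $g(B)$ is a genus attached to $B$. He showed that the planar free energy then has an expansion in $1/\sqrt D$, dominated by generalized melons. For complex matrices with $\mathrm U(N)^2$ symmetry, the expansion exists at every order in $1/N^2$; see also \cite{A,FRV}. For Hermitian matrices, which are the ones that occur on D-branes, his theorem covers only the planar diagrams.

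There is a real obstruction beyond that order. Azeyanagi et al.\ \cite{A} found chains of tadpoles of genus one with arbitrarily high powers of $D$. These chains propagate $\tr X_\mu$, so the authors proposed to make the matrices traceless, and asked whether this suffices for all interactions. The analogous proposal for tensors \cite{KT} has been proved in ranks three and five, for particular interactions \cite{BCGK,CH}.

The closest work to ours is that of Carrozza, Ferrari, Tanasa and Valette \cite{CFTV}. Let $D^{1+\eta(h)}$ be the highest power of $D$ at order $N^{2-2h}$. Their weak conjecture is that $\eta(h)<\infty$ in every traceless model. Their strong conjecture is that $\eta(h)=h$ as soon as the model contains a maximally single-trace interaction. They proved $\eta(h)\leq 2h$ for the quartic tetrahedral interaction and $\eta(h)=h$ for the sextic wheel, and treated some bipartite and normal-ordered models. They also pointed out that no general method was known to decide whether a given model has an expansion.

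We give a necessary and sufficient criterion, valid for interactions of any order and for any scaling with a planar limit. \emph{The large $D$ expansion exists at all genera if and only if it exists on the torus, and its existence on the torus is decided by finitely many inequalities involving planar diagrams only.} The criterion yields, for every interaction, an explicit scaling that is consistent at all genera. It also shows that neither conjecture holds in general, that two separately consistent interactions can be inconsistent together, and that $\eta(h)/h$ can be finite but arbitrarily large.

The proof replaces face counting by norm estimates. We orient a Feynman graph so that its $\mathrm O(D)$ amplitude becomes a product of operators, an idea used by Mingo and Speicher for graphs of matrices \cite{MS}. Gluing a planar piece to its mirror image turns the planar bound into a bound on its norm, and Euler's formula limits the number of pieces that are neither discs nor cylinders. Cylinders play the role that chains play in the analysis of colored graphs by Gurau and Schaeffer \cite{GS}.

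Section 2 states the results, Section 3 proves them, and Section 4 lists some questions that remain open.

\section{Description of the results}

\subsection{Models}

We consider $D$ Hermitian $N\times N$ matrices, with or without the constraint $\tr X_\mu=0$, and the action
\begin{equation}
S=ND\Bigl(\tfrac12\tr X_\mu X_\mu+\sum_{B\in\mathcal B}\lambda_B D^{a(B)}I_B(X)\Bigr),\qquad I_B=\tr X_{\mu_1}\cdots X_{\mu_{2s_B}}.
\end{equation}
The indices in $I_B$ are contracted in pairs. We picture $B$ as a chord diagram, with $2s_B$ \emph{slots} on a circle joined by $s_B$ chords. The family $\mathcal B$ is finite, with $2\leq s_B\leq s$. The exponents $a(B)$ are arbitrary real numbers. We assume that the mirror image $\bar B$ of each $B$ belongs to $\mathcal B$ and that $a(\bar B)=a(B)$, as is needed for the action to be real.

To define the genus of $B$, color the arcs between consecutive slots alternately green and red. Let $\Phi(B)$ be the number of cycles made alternately of chords and of arcs of a single color. Then
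\begin{equation}\label{gB}
g(B)=\tfrac12\bigl(1+s_B-\Phi(B)\bigr).
\end{equation}
The interaction is maximally single-trace (MST) if $\Phi(B)=2$. \emph{Ferrari's scaling} is $a(B)=g(B)$.

The free energy $F=\sum_hN^{2-2h}F_h$ is a formal power series in the couplings. Following \cite{CFTV}, $\eta(h)$ is the supremum of the numbers $x$ such that $D^{1+x}$ occurs in $F_h$. If $\eta(h)$ is finite and all $2a(B)$ are integers, then $F_h$ has an expansion in $1/\sqrt D$.

A connected vacuum graph $G$ contributes a positive symmetry factor, a factor $-\lambda_B$ for each vertex, and a product $W(G)A(G)$. Here $W$ depends only on $N$, and equals $N^{2-2g}$ for a graph of genus $g$ if there is no trace constraint. The factor
\begin{equation}
A(G)=D^{1+\alpha(G)}
\end{equation}
is obtained by contracting, along the edges of $G$, the vertex tensors
\begin{equation}
T_B=D^{1+a(B)-s_B}\,\delta_B ,
\end{equation}
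where $\delta_B$ is the product of Kronecker symbols given by the chords.

Throughout, we assume that the planar limit exists:
\begin{equation}\label{P}
\alpha(G)\leq0\quad\text{for every connected planar vacuum graph }G.
\end{equation}
This is equivalent to $\eta(0)<\infty$, because planar graphs cannot cancel and $\alpha$ is additive under insertions of two-point subgraphs (see Sec.\ 3.4).

We use one result of \cite{F}. \emph{If $a(B)\leq g(B)$ for all $B$, and if the faces of a graph $G$ of genus $g$ can be two-colored so that each edge sees both colors, then $\alpha(G)\leq g$.} Such graphs are precisely those of the complex models. They include all the planar graphs, so that \eqref{P} holds whenever $a\leq g$.

\subsection{The criterion}

A \emph{disc} is a connected planar graph whose external legs all lie on the outer face. The bare propagator is a disc. Contracting the tensors $T_B$ in a disc with $2j$ legs gives $D^d\delta_\beta$, for some pairing $\beta$ of the legs. Let $d(\beta)$ be the supremum of $d$ over all discs with pairing $\beta$, or $-\infty$ if there is none. These numbers are the leading exponents of the connected planar correlators. We shall see that
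\begin{equation}\label{dbound}
d(\beta)\leq\tfrac12(1-j).
\end{equation}
In particular $d=0$ when $j=1$.

A \emph{pattern} on $B$ is a non-crossing partition $P$ of its slots, with two distinguished blocks $P_-$ and $P_+$, together with a pairing $\beta_J$ of each of the other blocks $J$. The chords of $B$ and the pairs of the $\beta_J$ join up into closed loops and into strands ending on $P_-\cup P_+$. Let $L$ be the number of loops. Let $c$ be the number of strands that have both ends in $P_-$ or both ends in $P_+$. The \emph{weight} of the pattern is
\begin{equation}\label{w}
w=1+a(B)-s_B+\sum_Jd(\beta_J)+L+\frac c2 .
\end{equation}
A model has finitely many patterns. Our main result is the following.

\medskip\noindent\emph{Prop.\ 1 (genus one decides)}: for a traceless model satisfying \eqref{P}, the following statements are equivalent.
\begin{itemize}
\item[(i)] $\eta(1)<\infty$.
\item[(ii)] $w\leq0$ for every pattern with $|P_-|\geq2$ and $|P_+|\geq2$.
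\item[(iii)] $\eta(h)\leq\frac32(s+3)\,h$ for all $h\geq0$.
\end{itemize}
Without the trace constraint the same equivalence holds, with (ii) imposed on all patterns.

\medskip
A pattern describes a vertex that has been closed up into a cylinder. The cylinder maps single-trace operators of length $|P_-|$ to single-trace operators of length $|P_+|$, and $D^w$ is the norm of this map. Prop.\ 1 says that the amplification of such an operator along a long cylinder is the only possible obstruction, at any genus. Tracelessness removes the obstruction for the operator of length one, and for no other.

\subsection{Consequences}

The criterion has a sufficient form that needs no planar input. For a partition $P$ of the slots of $B$, let $|P|$ be the number of blocks and $x(P)$ the number of chords joining different blocks. Define
\begin{equation}
\gamma(B)=\tfrac12\min_P\bigl(s_B-|P|+x(P)\bigr),
\end{equation}
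where $P$ runs over the non-crossing partitions with no singleton and exactly two blocks of odd size. We set $\gamma(B)=\infty$ if there is none. Such partitions have $|P|\leq s_B-1$ and $x(P)\geq1$, so $\gamma(B)\geq1$.

\medskip\noindent\emph{Prop.\ 2 (a scaling for all interactions)}: if $a(B)\leq\min\bigl(g(B),\gamma(B)\bigr)$ for every $B\in\mathcal B$, then the traceless model satisfies $\eta(h)\leq\frac32(s+3)h$ for all $h$.

\medskip
Thus every interaction that is enhanced in Ferrari's scaling can still be enhanced at all genera. To see what happens in Ferrari's scaling itself, consider the mirror symmetric interactions
\begin{align}
B_4&=\tr X_\mu X_\nu X_\mu X_\nu,\\
B_8&=\tr X_\kappa X_\nu X_\mu X_\nu X_\kappa X_\rho X_\mu X_\rho,\\
B_{10}&=\tr X_\kappa X_\tau X_\nu X_\mu X_\nu X_\kappa X_\tau X_\rho X_\mu X_\rho,\\
K_m&=\tr\,(X_{\mu_1}\cdots X_{\mu_m})(X_{\nu_1}\cdots X_{\nu_{m+1}})(X_{\mu_m}\cdots X_{\mu_1})(X_{\nu_{m+1}}\cdots X_{\nu_1}),
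\end{align}
where $m\geq2$ is even. The first three are MST, with genera $\frac12$, $\frac32$ and $2$. We shall check that $g(K_m)=m/2$.

\medskip\noindent\emph{Prop.\ 3}: the following hold for traceless models.
\begin{itemize}
\item[(a)] Suppose that $a\leq g$ and that all interactions have order at most eight. The expansion exists at all genera if and only if $B_8$ is absent or $a(B_8)\leq1$. In Ferrari's scaling, $B_8$ is therefore the only inconsistent interaction up to this order.
\item[(b)] In Ferrari's scaling, the models $\{B_4\}$ and $\{B_{10}\}$ have an expansion at all genera, but $\{B_4,B_{10}\}$ has $\eta(1)=\infty$.
\item[(c)] In Ferrari's scaling, the models $\{K_m\}$ and $\{B_4,K_m\}$ satisfy
\[
\tfrac12 m\,h\leq\eta(h)\leq3(m+2)\,h\qquad\text{for all }h\geq1.
\]
\end{itemize}

By (a), the weak conjecture of \cite{CFTV} fails even for a single MST interaction. By (b), the consistent models cannot be classified one interaction at a time, so some information on the whole model, like the $d(\beta)$, must enter the criterion. By (c), the strong conjecture can fail when the weak one holds. Part (c) also shows that the bound in Prop.\ 1 has the right dependence on both $h$ and $s$, up to a numerical factor.

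\section{The proof of the main result}

The exponents $\alpha(G)$ do not depend on $D$, so we fix an integer $D\geq2$. We allow auxiliary two-valent vertices carrying the tensor $\delta_{\mu\nu}$. They change neither amplitudes nor genera, and they let us regard a bare propagator as a graph with one vertex. An edge is \emph{singular} if its two sides belong to the same face.

\subsection{Open graphs}

An \emph{open graph} $H$ is a connected ribbon graph with at least one external leg. It defines a tensor $T(H)$, with one $\mathrm O(D)$ index per leg, whose Euclidean norm we denote by $\|H\|_2$. If the legs are divided into incoming and outgoing ones, $T(H)$ is an operator, with operator norm $\|H\|\leq\|H\|_2$. By the Cauchy--Schwarz inequality, contracting two tensors along any set of indices gives a tensor whose Euclidean norm is at most the product of their Euclidean norms.

Filling in the closed faces of $H$ produces a surface $\Sigma(H)$ of genus $g(H)$ with $b(H)\geq1$ boundary circles. Its Euler characteristic is $\chi(H)=2-2g(H)-b(H)$. Discs are the open graphs with $\chi=1$.

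The legs cut the boundary of $\Sigma(H)$ into as many \emph{arcs} as there are legs. An arc is \emph{mixed} if it joins an incoming leg to an outgoing one. Let $2q(H)$ be the number of mixed arcs, and define the \emph{index}
\begin{equation}
\iota(H)=q(H)-\chi(H)\geq-1 .
\end{equation}
We have $\iota=-1$ exactly for a disc whose legs are all incoming or all outgoing. If legs of both kinds are present, then $\iota\geq0$, with equality in two cases:
\begin{itemize}
\item $H$ is \emph{flat}: it is a disc whose incoming legs are consecutive.
\item $H$ is \emph{tubular}: $\Sigma(H)$ is a cylinder, with the incoming legs on one circle and the outgoing legs on the other.
\end{itemize}
The next lemma is a form of the discrete Morse count of critical points \cite{Ba}.

\medskip\noindent\emph{Lemma 1}: let a connected closed ribbon graph of genus $g$ be divided into open graphs $H_1,\dots,H_n$, with each leg attached to a different piece from its own. Orient the edges between pieces toward the larger label. Then $\sum_i\iota(H_i)\leq2g-2$.

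\smallskip\noindent\emph{Proof.} Let $p'$ be the number of edges between pieces, and $f'$ the number of faces that are not closed inside a piece. Each of these faces contains an unmixed arc in the highest piece that it visits, and another in the lowest. There are $2p'$ arcs in all, so $2f'\leq2p'-2\sum_iq(H_i)$. Euler's formula gives
\[
2-2g=\sum_i\chi(H_i)-p'+f'\leq-\sum_i\iota(H_i).\qquad\square
\]

The mirror image $\bar H$ is obtained by reversing all the cyclic orders. It is a graph of the same model and has the same tensor. If $H$ has legs of both kinds, let $R_n(H)$ be the ring made of $n$ copies of $H$ alternating with $n$ copies of $\bar H$. Each copy is glued to one neighbor along its incoming legs and to the other along its outgoing legs, every leg being joined to its mirror image. Then
\begin{equation}\label{ring}
A\bigl(R_n(H)\bigr)=\operatorname{Tr}\bigl(T(H)^{\mathsf T}T(H)\bigr)^n\geq\|H\|^{2n}.
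\end{equation}

\noindent\emph{Lemma 2}: a disc has $\|H\|_2\leq D^{1/2}$, and a flat graph has $\|H\|\leq1$.

\smallskip\noindent\emph{Proof.} Gluing a disc to its mirror image along all its legs gives a planar graph of amplitude $\|H\|_2^2$. This is at most $D$ by \eqref{P}. If $H$ is flat, $R_n(H)$ is drawn on an annulus and is planar. Hence $\|H\|^{2n}\leq D$ for all $n$. $\square$

\medskip
Since $\|\delta_\beta\|_2=D^{j/2}$, the first statement proves \eqref{dbound}.

\subsection{Beads}

A \emph{flower} consists of one central interaction vertex and $k\geq0$ discs, each attached to that vertex by all of its legs. The attachments need not be planar. The unused slots are the legs of the flower. A single vertex is itself a disc, so Lemma 2 and Cauchy--Schwarz bound the Euclidean norm of a flower by $D^{(1+k)/2}$. Each disc uses at least two slots. A flower that has legs therefore has $k\leq s-1$, and
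\begin{equation}\label{flower}
\|H\|_2\leq D^{s/2}.
\end{equation}

A \emph{bead} is a flower $C$ that is flat or tubular. Its two \emph{ends} are the set of incoming legs and the set of outgoing legs. Attaching the ends to two new vertices $y$ and $z$, in the natural order, gives a planar graph $\hat C$. Conversely, if a flower with two non-empty ends has such a planar completion, Lemma 1 applied to $y$, $C$, $z$ gives $\iota(C)\leq0$, so $C$ is a bead.

A planar completion exists exactly when two conditions hold. The slots used by the two ends and by the various discs must form a non-crossing partition, and each disc must be attached in the planar cyclic order. A bead is therefore a pattern, together with a choice of disc realizing each pairing $\beta_J$.

The operator $T(C)$ is a power of $D$ times a product of Kronecker symbols, one for each strand. A strand running from one end to the other is an identity operator. A strand that returns to the same end has norm $D^{1/2}$. So $\log_D\|C\|$ is given by \eqref{w}, with $d(\beta_J)$ replaced by the exponent of the chosen disc. It follows that condition (ii) is equivalent to
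\begin{equation}\label{good}
\|C\|\leq1\quad\text{for every bead with at least two legs at each end.}
\end{equation}
Likewise, all patterns have $w\leq0$ if and only if all beads have $\|C\|\leq1$.

\medskip\noindent\emph{Lemma 3}: if $C$ is a tubular bead, $R_n(C)$ has genus one. If both ends have at least two legs, $R_n(C)$ has no singular edge. If both ends have an even number of legs, its faces can be two-colored.

\smallskip\noindent\emph{Proof.} The ring is made of $2n$ cylinders glued end to end, so it lies on a torus. Each of its faces is either a closed face of one copy, or is formed by an arc and its mirror image. Folding all the copies onto $C$ therefore maps the faces of the ring to the faces of $\hat C$. It sends the two sides of each edge to the two sides of the corresponding edge of $\hat C$.

A singular edge of the ring would thus give a singular edge of the planar graph $\hat C$, which is a bridge. All vertices of $\hat C$ other than $y$ and $z$ have even valence, so a bridge must separate $y$ from $z$. This is impossible when each of them is joined to the central vertex by at least two edges.

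If the ends are even, $\hat C$ is planar with only even valences. Its faces can then be two-colored, and the coloring pulls back to the ring. $\square$

\medskip\noindent\emph{Lemma 4}: assume \eqref{good}. A tubular bead with $\epsilon\in\{0,1,2\}$ ends consisting of a single leg has $\|C\|\leq D^{\epsilon/2}$.

\smallskip\noindent\emph{Proof.} Suppose that one end is the single slot $i$. The slot $i+1$ does not belong to the other end, since there is no mixed arc. It is therefore attached to a disc $H$. Remove $H$ and add its slots to the end $\{i\}$. The partition remains non-crossing, so we obtain a bead $C'$, in which this end has at least three legs. Since $T(C)$ is the contraction of $T(C')$ with $T(H)$, Lemma 2 gives $\|C\|\leq D^{1/2}\|C'\|$.

If $C'$ is tubular and its other end is a single leg, repeat the operation there. The final bead is flat or has at least two legs at each end, so its norm is at most one. $\square$

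\subsection{Graphs of arbitrary genus}

We now come to the main estimate.

\medskip\noindent\emph{Lemma 5}: assume \eqref{good}. A connected vacuum graph of genus $g\geq1$ with $\sigma$ singular edges satisfies
\begin{equation}\label{main}
\alpha(G)\leq\tfrac12(3s+1)\,g+\sigma .
\end{equation}
If all beads have norm at most one, the term $\sigma$ can be omitted.

\medskip
The proof has four steps. We first put an auxiliary vertex on every edge that joins a vertex to itself, and choose an interaction vertex $r$ as a root.

\medskip\noindent\emph{Step 1: division into flowers.} A \emph{lobe} at a vertex $u$ is a connected component of $G-u$ that does not contain $r$. We view it as an open graph, whose legs are its edges to $u$.

Distinct lobes at the same vertex are disjoint. Consider lobes $H$ and $H'$ at distinct vertices $u$ and $u'$. We cannot have both $u\in H'$ and $u'\in H$, since a shortest path from $r$ to either vertex would then pass through the other. If $u\in H'$, then $H\subset H'$ by connectedness, and symmetrically. If $u\notin H'$ and $u'\notin H$, the two lobes are disjoint. Lobes are thus nested or disjoint.

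For each vertex $u$ that lies in no disc lobe, take the flower formed by $u$ and all the disc lobes at $u$. These flowers partition the vertices of $G$. Each auxiliary vertex is a disc lobe, so the centers are interaction vertices. Contracting each flower to a point gives a connected graph $G'$, in which no edge joins a vertex to itself.

If $G'$ is a single point, $G$ is one vertex with at most $s$ discs attached. Then $A(G)\leq D^{(1+s)/2}$, and \eqref{main} holds. From now on we assume that $G'$ has at least two vertices.

\medskip\noindent\emph{Step 2: there are at most $g$ minimal lobes.} Consider the lobes of $G'$ that are minimal for inclusion. They correspond to disjoint lobes $H_1,\dots,H_M$ of $G$. None of these is a disc, for otherwise it would have been absorbed in Step 1. By minimality, none contains the vertex to which another is attached.

The rest of $G$ is connected, because a simple path from $r$ cannot enter a lobe and leave it again. Every boundary circle of $\Sigma(H_i)$ carries a leg attached to that rest. The complement of the surfaces $\Sigma(H_i)$ in the surface of $G$ is therefore connected. If its genus is $g_0$, additivity of the Euler characteristic gives
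\[
g=g_0+\sum_{i=1}^M\bigl(g(H_i)+b(H_i)-1\bigr)\geq M .
\]

\noindent\emph{Step 3: ordering the flowers.} Mark one vertex in each minimal lobe of $G'$. Add a new vertex $t$, joined to $r$ and to all the marked vertices. The resulting graph is two-connected. Indeed, removing $t$ leaves $G'$. After removing any other vertex $u$, each component of $G'-u$ contains $r$ or a marked vertex, and is thus joined to $t$.

We use the theorem of Lempel, Even and Cederbaum \cite{LEC}: if $r$ and $t$ are adjacent vertices of a two-connected graph, the vertices can be ordered with $r$ first and $t$ last, so that every other vertex has both an earlier and a later neighbor.

Take such an order, discard $t$, and orient the edges of $G'$ toward the later vertex. The root is the only source, and every sink is marked. The total number $E$ of sources and sinks thus satisfies $E\leq g+1$.

Applying the operators of the flowers in this order, each tensored with the identity on the edges that bypass it, computes $A(G)$. Therefore
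\begin{equation}\label{product}
A(G)\leq\prod_{\text{flowers }H}\|H\| .
\end{equation}

\noindent\emph{Step 4: counting.} We sort the flowers into three classes.
\begin{itemize}
\item \emph{Sources and sinks that are discs.} Let $E_0\leq E$ be their number. They are the only flowers of negative index, and each has norm at most $D^{1/2}$.
\item \emph{Beads.} Flat beads have norm at most one. If an end of a tubular bead is a single leg, the arc around that end joins the two sides of the leg, so the corresponding edge of $G$ is singular. An edge has two extremities, so there are at most $2\sigma$ such ends. By Lemma 4, the beads together contribute at most $D^\sigma$. They contribute at most one if all beads have norm at most one.
\item \emph{All other flowers.} By Lemma 1, at most $2g-2+E_0$ of them have $\iota\geq1$. The others have $\iota=0$ and are sources or sinks, so there are at most $E-E_0$ of them. Each flower in this class has norm at most $D^{s/2}$, by \eqref{flower}.
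\end{itemize}
Inserting these bounds in \eqref{product},
\[
1+\alpha(G)\leq\frac{E_0}2+\frac s2\,(2g-2+E)+\sigma\leq\frac{g+1}2+\frac s2\,(3g-1)+\sigma .
\]
This implies \eqref{main}. $\square$

\medskip
Prop.\ 1 without the trace constraint follows. If all patterns have $w\leq0$, then Lemma 5 and \eqref{P} give (iii), which implies (i). Otherwise some bead $C$ has $\|C\|>1$. It is tubular by Lemma 2, so the rings $R_n(C)$ have genus one, and their exponents $\alpha$ are unbounded by \eqref{ring}. All genus one graphs with the same monomial in the couplings contribute with the same sign. Hence $\eta(1)=\infty$.

\subsection{The case of traceless matrices}

The formula for $W(G)$ below, and the reduction to two-particle irreducible graphs, are taken from \cite{CFTV}. We recall them in the form that we need.

The propagator is now proportional to $\delta^a_d\delta^c_b-N^{-1}\delta^a_b\delta^c_d$, and the second term deletes the edge from the ribbon graph. If $G$ has $v$ vertices and $p$ edges, and $f$ counts faces,
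\begin{equation}
W(G)=\sum_{U}(-1)^{|U|}N^{2-2h(U)},\qquad 2-2h(U)=v-p-|U|+f(G\setminus U),
\end{equation}
where $U$ runs over the sets of edges. We have $h(\emptyset)=g$. Deleting one more edge leaves $h$ unchanged if that edge is singular in the current graph, and increases $h$ by one otherwise.

Let $N^{2-2\hat h(G)}$ be the leading power in $W(G)$, with $\hat h=\infty$ if $W=0$. Then $\hat h\geq g$, and only sets of singular edges of $G$ contribute to the coefficient of $N^{2-2g}$. This coefficient is $1$ if $G$ has no singular edge, and $0$ if it has exactly one. Since all valences are even, all edge cuts are even and there are no bridges. Planar graphs therefore have no singular edge, so they have $\hat h=0$ and leading coefficient $1$.

Suppose that $G$ has a two-edge cut, and close its two sides into vacuum graphs $G_1$ and $G_2$. The adjoint representation of $\mathrm{SU}(N)$ and the vector representation of $\mathrm O(D)$ are irreducible, so each side is proportional to the propagator. This gives
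\begin{equation}\label{factor}
W(G)=\frac{W(G_1)W(G_2)}{N^2-1},\qquad A(G)=\frac{A(G_1)A(G_2)}D .
\end{equation}
Thus $\hat h$ and $\alpha$ are additive, and the leading coefficients of $W$ multiply. By iteration, every graph factorizes into two-particle irreducible (2PI) graphs, in which every cut has at least four edges.

\medskip\noindent\emph{Lemma 6}: a 2PI graph of genus $g$ has $\sigma\leq4g$. If $g=1$ and $\sigma\geq2$, then $\alpha\leq\frac12$.

\smallskip\noindent\emph{Proof.} Each singular edge $e$ determines a closed curve that crosses $e$ once and otherwise stays inside a face. If a sum of these curves vanishes in homology modulo two, it bounds a region, and the corresponding edges form a cut.

Suppose that deleting all singular edges leaves $k$ components. The cuts made of singular edges form a vector space of dimension $k-1$ over $\mathbb Z_2$. The first homology has dimension $2g$, so $\sigma-(k-1)\leq2g$. If $k=1$, we are done. If $k\geq2$, each component is attached to the others by at least four singular edges. Then $k\leq\sigma/2$, and $\sigma\leq4g-2$.

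Now let $g=1$ and take two singular edges. There is no cut with one or two edges, so their curves represent distinct non-zero classes, and have odd intersection number. The curves thus lie in the same face, where they can be drawn to cross exactly once. Cutting the torus along them gives a square. Cutting the two edges of $G$ therefore gives a disc $H$ with four legs, which is connected because $G$ is 2PI. The amplitude $A(G)$ is the contraction of $T(H)$ with two Kronecker symbols. By Lemma 2, it is at most $D^{1/2}\cdot D$. $\square$

\medskip
We can now complete the proof of Prop.\ 1. It is clear that (iii) implies (i).

\smallskip\noindent\emph{(ii) implies (iii).} For a 2PI graph, \eqref{P} and Lemmas 5 and 6 give
\[
\alpha(G)\leq\tfrac12(3s+1)g+4g=\tfrac32(s+3)\,g\leq\tfrac32(s+3)\,\hat h(G).
\]
By additivity, $\alpha\leq\frac32(s+3)\hat h$ for every connected graph. Only graphs with $\hat h\leq h$ contribute to $F_h$, which proves (iii).

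\smallskip\noindent\emph{(i) implies (ii).} If (ii) fails, there is a bead $C$ with $\|C\|>1$ and at least two legs at each end. It is tubular by Lemma 2. By Lemma 3, the coefficient of $N^0$ in $W(R_n(C))$ is $1$, and by \eqref{ring} the exponents $\alpha(R_n(C))$ tend to infinity. It remains to exclude cancellations between different graphs.

Let $G$ be any graph with $\alpha(G)>\frac12$ that contributes to $F_1$. It is not planar, so $\hat h(G)=1$. Exactly one of its 2PI factors, say $G_0$, is not planar. This factor has $g=\hat h=1$ and $\alpha(G_0)\geq\alpha(G)>\frac12$. By Lemma 6 it has at most one singular edge. It cannot have exactly one, because $\hat h(G_0)=1$. The leading coefficient of $W(G_0)$ is therefore $1$, and so is that of $W(G)$.

Hence all the graphs that contribute to $F_1$ with a given monomial in the couplings and a given $\alpha>\frac12$ have the same sign. The rings cannot be cancelled, and $\eta(1)=\infty$. This proves Prop.\ 1.

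\subsection{The case $a\leq g$}

In this subsection the matrices are traceless and $a(B)\leq g(B)$ for all $B$.

The two ends of a bead have the same parity. If $C$ is tubular with even ends, Lemma 3 and the result of \cite{F} quoted in Sec.\ 2.1 give $\|C\|^{2n}\leq D^2$ for all $n$. Hence $\|C\|\leq1$. Flat beads are covered by Lemma 2. \emph{Only patterns in which $|P_-|$ and $|P_+|$ are odd and at least three need to be checked.}

\medskip\noindent\emph{Proof of Prop.\ 2.} Let $C$ be a bead on $B$ with such a partition $P$. Its norm is the largest value obtained by contracting $T_B$ with the $|P|-2$ discs and with unit tensors placed on $P_-$ and $P_+$.

First contract the $s_B-x(P)$ chords that have both ends in one block. Each of these partial traces multiplies a Euclidean norm by at most $D^{1/2}$. The remaining chords join different tensors, so Cauchy--Schwarz applies. Using Lemma 2 for the discs,
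\begin{align*}
\log_D\|C\|&\leq1+a(B)-s_B+\frac{|P|-2}2+\frac{s_B-x(P)}2\\
&=a(B)-\frac{s_B-|P|+x(P)}2\;\leq\; a(B)-\gamma(B)\;\leq\;0 .
\end{align*}
So \eqref{good} holds and Prop.\ 1 applies. $\square$

\medskip\noindent\emph{Proof of Prop.\ 3(a).} We have $\gamma(B)\geq1$ and $g(B)\leq(s_B-1)/2$. Up to order eight, $\gamma(B)<g(B)$ is therefore possible only if $s_B=4$, $B$ is MST and $\gamma(B)=1$. The minimizing partition then has blocks of sizes $3,3,2$ and $x(P)=1$. So the block of size two is a chord, and each triple contains a chord.

An MST interaction has no chord between adjacent slots, since such a chord would form an additional cycle in \eqref{gB}. The block of size two must thus separate the triples. The chord inside each triple must join its first and third slots. This forces $B=B_8$.

By Prop.\ 2, the expansion exists if $B_8$ is absent or $a(B_8)\leq1$. Conversely, take on $B_8$ the pattern $P_-=\{2,3,4\}$, $P_+=\{6,7,8\}$, $J=\{1,5\}$. It has $L=1$ and $c=2$, so $w=a(B_8)-1$. Prop.\ 1 gives the result. $\square$

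\medskip\noindent\emph{Proof of Prop.\ 3(b).} The model $\{B_4\}$ is covered by (a). The chords of $B_{10}$ are
\[
(1,6),\quad(2,7),\quad(4,9),\quad(3,5),\quad(8,10),
\]
and its patterns have $w=-2+\sum_Jd(\beta_J)+L+c/2$.

The last two chords cannot be blocks of a partition without singletons, because each encloses a single slot. The first three cross one another, and each has four slots on either side. When the ends are odd, at least one strand runs from $P_-$ to $P_+$, so $c\leq\frac12(|P_-|+|P_+|)-1$. There are four cases in the model $\{B_{10}\}$.
\begin{itemize}
\item There is no block $J$. Then $L=0$ and $c\leq4$, so $w\leq0$.
\item There is one block $J$, of size two. It cannot be a chord, since the ends would then have four slots each. Thus $L=0$ and $c\leq3$, so $w<0$.
\item There are two blocks $J$, of size two. They cannot both be chords. Thus $L\leq1$ and $c\leq2$, so $w\leq0$.
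\item There is one block $J$, of size four. Each vertex carries the integer power $D^{-2}$, so the exponent of every disc is an integer. Then \eqref{dbound} gives $d(\beta_J)\leq-1$. As $L\leq2$ and $c\leq2$, we get $w\leq0$.
\end{itemize}
The model $\{B_{10}\}$ therefore satisfies (ii).

Now add $B_4$. A single $B_4$ vertex is a disc with the crossing pairing and exponent $-\frac12$. Take $P_-=\{3,4,5\}$, $P_+=\{8,9,10\}$ and $J=\{1,2,6,7\}$, with the crossing pairing on $J$. This pattern has $L=c=2$ and $w=\frac12$. Hence $\eta(1)=\infty$. $\square$

\medskip\noindent\emph{Proof of Prop.\ 3(c).} We first compute $g(K_m)$. The chord $\mu_i$ joins the slots $i$ and $3m+2-i$, and the chord $\nu_k$ joins $m+k$ and $4m+3-k$. Give the label $i$ to the arc that follows the slot $i$, modulo $4m+2$.

Each of the $m$ pairs of neighboring $\nu$ chords forms one cycle. The remaining arcs are $u_i=i$ and $u'_i=3m+1-i$, for $0\leq i\leq m$. The chord $\mu_i$ links $u_i$ to $u'_{i-1}$ and $u'_i$ to $u_{i-1}$. The chord $\nu_1$ links $u_m$ to $u_0$, and $\nu_{m+1}$ links $u'_m$ to $u'_0$. Since $m$ is even, this makes two more cycles. So $\Phi=m+2$ and $g(K_m)=m/2$.

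Next, let $P$ be a non-crossing partition without singletons. If one of its blocks is a chord, the chords that cross it all join different blocks, and there are at least $m$ of them. Then $s_B-|P|+x(P)\geq m$. If no block is a chord, let $n_J$ be the number of slots of the block $J$ whose partner lies outside $J$. Summing over all blocks,
\[
s_B-|P|+x(P)=\sum_{J\in P}\Bigl(\frac{|J|}2-1+\frac{n_J}2\Bigr)\geq\sum_{J\in P}\frac{|J|}4=m+\frac12 .
\]
Here we used $n_J=2$ when $|J|=2$, and $n_J\geq1$ when $|J|=3$. In both cases we obtain $\gamma(K_m)\geq g(K_m)$. Since $\gamma(B_4)=\infty$, Prop.\ 2 with $s=2m+1$ gives the upper bound.

For the lower bound, let $G_m$ be the one-vertex graph whose propagators join the two ends of each chord. It has $2m-1$ faces of length two and one face of length four. It thus has genus one and no singular edge, so $\hat h(G_m)=1$. It has $s$ closed $\mathrm O(D)$ loops, so $\alpha(G_m)=m/2$.

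Consider any connected graph with $h$ vertices $K_m$ and $\varphi$ closed $\mathrm O(D)$ loops. Form the bipartite graph whose nodes are the vertices and the loops, with one link for each chord. It is connected and has $hs$ links. Hence $\varphi\leq hs-h+1$, which means $\alpha\leq mh/2$, with equality exactly when the bipartite graph is a tree.

In that case, if $h\geq2$, some vertex has all its chords but one closed by their own propagators. It splits off along a two-edge cut as a factor $G_m$, and what remains again corresponds to a tree. By induction and \eqref{factor}, all graphs with $\alpha=mh/2$ have the same weight $W(G_m)^h/(N^2-1)^{h-1}$, which is of order $N^{2-2h}$. Such graphs exist, by repeated insertion of $G_m$, and they cannot cancel. So $\lambda_{K_m}^hD^{1+mh/2}$ occurs in $F_h$. $\square$

\section{Conclusion}

Ferrari's planar theorem extends to all genera in exactly those Hermitian models in which no single-trace operator is amplified along a cylinder. Nothing new can go wrong above genus one. The tadpole chains of \cite{A} amplify $\tr X_\mu$, and the trace constraint removes them. Longer operators survive the constraint: the interaction $B_8$, for instance, amplifies $\tr X_\mu X_\nu X_\nu$. Our upper bounds hold graph by graph and concern only the index structure, so they apply equally to matrix quantum mechanics and to matrix field theories.

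Several questions remain. Our results are statements about perturbation theory to all orders, and say nothing about convergent matrix integrals. The criterion takes the planar exponents $d(\beta)$ as input. We have determined or bounded them in the cases we needed, but we have no algorithm that computes them in an arbitrary model.

We have not tried to optimize the constant in Prop.\ 1, and for $B_4$ alone the bound of \cite{CFTV} is better. For odd $s\geq5$, the largest possible value of $\sup_h\eta(h)/h$ among consistent models lies between $(s-1)/4$ and $\frac32(s+3)$. This slope matters because it fixes how fast $D$ may grow with $N$. In the models $K_m$ with $m\geq4$, the double scaling $D\sim N^2$ studied for complex matrices in \cite{BCTV} is already too fast.

Finally, the proof uses little more than mirror symmetry, the planar bound and the topology of surfaces. It would be interesting to adapt it to real symmetric and antisymmetric matrices, and to multi-trace interactions.

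\begin{thebibliography}{99}

\bibitem{CT} S.~Carrozza and A.~Tanasa, \emph{$O(N)$ random tensor models}, arXiv:1512.06718.

\bibitem{F} F.~Ferrari, \emph{The large $D$ limit of planar diagrams}, arXiv:1701.01171.

\bibitem{A} T.~Azeyanagi, F.~Ferrari, P.~Gregori, L.~Leduc and G.~Valette, \emph{More on the new large $D$ limit of matrix models}, arXiv:1710.07263.

\bibitem{FRV} F.~Ferrari, V.~Rivasseau and G.~Valette, \emph{A new large $N$ expansion for general matrix-tensor models}, arXiv:1709.07366.

\bibitem{KT} I.~R.~Klebanov and G.~Tarnopolsky, \emph{On large $N$ limit of symmetric traceless tensor models}, arXiv:1706.00839.

\bibitem{BCGK} D.~Benedetti, S.~Carrozza, R.~Gurau and M.~Kolanowski, \emph{The $1/N$ expansion of the symmetric traceless and the antisymmetric tensor models in rank three}, arXiv:1712.00249.

\bibitem{CH} S.~Carrozza and S.~Harribey, \emph{Melonic large $N$ limit of 5-index irreducible random tensors}, arXiv:2104.03665.

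\bibitem{CFTV} S.~Carrozza, F.~Ferrari, A.~Tanasa and G.~Valette, \emph{On the large $D$ expansion of Hermitian multi-matrix models}, arXiv:2003.04152.

\bibitem{MS} J.~A.~Mingo and R.~Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, arXiv:0909.4277.

\bibitem{GS} R.~Gurau and G.~Schaeffer, \emph{Regular colored graphs of positive degree}, arXiv:1307.5279.

\bibitem{Ba} T.~Banchoff, \emph{Critical points and curvature for embedded polyhedra}, J.\ Differential Geom.\ \textbf{1} (1967) 245.

\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum, \emph{An algorithm for planarity testing of graphs}, in Theory of Graphs (Rome, 1966), Gordon and Breach (1967) 215.

\bibitem{BCTV} D.~Benedetti, S.~Carrozza, R.~Toriumi and G.~Valette, \emph{Multiple scaling limits of $\mathrm U(N)^2\times\mathrm O(D)$ multi-matrix models}, arXiv:2003.02100.

\end{thebibliography}

\end{document}
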